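\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exm}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Tight Streett Determinization without Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Streett automata must be determinized before they can be used in synthesis, so the cost of this step matters. Tian, Wang and Duan stated that their translation of nondeterministic Streett automata (NSA) into deterministic Rabin transition automata (DRTA) is optimal to the state. We show that this statement is false as printed, and we give a short, self-contained proof of a corrected one. An NSA with $n$ states and $k$ pairs is turned into a DRTA with at most $33^n\,n!\,(\mu!)^n$ states, where $\mu=k$ for acceptance on transitions and $\mu=\min(n,k)$ for acceptance on states. A single induction, which uses no games, shows that the construction is exactly optimal for automata in which every transition belongs to some pair. For all transition-based NSA it is optimal within a factor $33^n$, and within a factor $1+o(1)$ when $k!/n\to\infty$. We also recover their upper bounds on states for Rabin and parity automata, and we prove their asymptotic lower bound for Streett and parity automata in the form $((n-1)!)^k$.
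\end{abstract}

\begin{IEEEkeywords}
Streett automata, determinization, history trees, full automata, state complexity.
\end{IEEEkeywords}

\section{Introduction}

A Streett condition \cite{Streett82} asks that each of $k$ kinds of request be answered infinitely often if it is made infinitely often. It expresses strong fairness directly, whereas a translation into B\"uchi acceptance can cost exponentially many states \cite{SV89}.

Safra \cite{Safra92} determinized NSA with $n$ states and $k$ pairs into Rabin automata with $2^{O(nk\log nk)}$ states. Piterman \cite{Pit07} ordered the nodes of Safra's trees by age and obtained parity automata. Cai and Zhang \cite{CZ12} lowered the Rabin bound to $2^{O(n\log n+n\mu\log\mu)}$, where $\mu=\min(n,k)$. Tian, Wang and Duan \cite{TWD20} then removed the explicit node names, following Schewe \cite{Sch09}. Their \emph{H-Safra trees} give DRTA with at most $n^{5n}(n!)^n$ states for $k=\omega(n)$, and $n^{5n}k^{nk}$ states for $k=O(n)$.

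On the side of lower bounds, Michel \cite{Mic88}, L\"oding \cite{Lod99} and Yan \cite{Yan08} obtained $2^{\Omega(n\log n)}$, and Cai and Zhang \cite{CZ11} matched their own Rabin bound up to a constant in the exponent. Exact bounds have been approached through the memory needed in a game, for B\"uchi automata by Colcombet and Zdanowski \cite{CZ09} and for parity automata by Schewe and Varghese \cite{SV14}. The main theorem of \cite{TWD20} uses this method to assert that no DRTA for the full Streett automaton has fewer states than there are H-Safra trees.

That theorem cannot be proved as printed, because a smaller DRTA exists (Corollary~\ref{cor:claims}). In this paper we prove a corrected form. We use \emph{round-robin trees}, in which a node waits for only one index at a time. Their number $T(n,k)$ is an upper bound, and the number $R(n,k)$ of \emph{reduced} ones is a lower bound. If every transition belongs to some pair, the construction meets only reduced trees, so the worst-case cost is exactly $R(n,k)$. Without this assumption we do not determine the exact cost, but we show
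\[
T(n,k)\le 33^nR(n,k),\quad \Bigl(1-\frac{n}{k!}\Bigr)T(n,k)\le R(n,k).
\]
The lower bound follows the recurrence that counts the trees. It needs no game, no determinacy theorem and no analysis of how a letter acts on a tree. The upper bound needs only K\"onig's lemma.

Several ingredients are borrowed. The construction is a variant of Safra's. Its two kinds of children come from the nested history trees of \cite{SV14}, and its cyclically advancing index comes from the treatment of generalized B\"uchi automata in \cite{SV12}. Spines, and the fact that $\min(n,k)$ levels suffice, are from \cite{CZ12}. Separating components by the union of two cycles goes back to \cite{Mic88,Lod99}. Case~1 of Lemma~\ref{lem:frame} is close to the argument of \cite{CZ11}, and Section~\ref{sec:lbP} follows a Zielonka tree as in \cite{DJW97}. Case~2 uses Yan's device \cite{Yan08} of altering a run without altering its recurring part, inside components like the safe components of \cite{AK22,CLW26}. What we add is the induction that combines these two arguments into an exact count.

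Section~\ref{sec:aut} fixes notation, and Section~\ref{sec:old} recalls the statements of \cite{TWD20}. Section~\ref{sec:trees} defines and counts the trees, Section~\ref{sec:det} gives the constructions, and Section~\ref{sec:lb} proves the lower bounds.

\section{Automata}\label{sec:aut}

Write $[m]=\{1,\dots,m\}$. An automaton has a finite alphabet $\Sigma$, a finite set $Q$ of states, a nonempty set $Q_0$ of initial states, and transitions $\delta\subseteq Q\times\Sigma\times Q$. It is deterministic if $|Q_0|=1$ and each state has at most one successor for each letter. A word is accepted if some infinite run on it satisfies the acceptance condition. We use three conditions.
\begin{itemize}
\item Streett, with pairs $\langle G_i,B_i\rangle$, $i\in[k]$, $k\geq1$: for every $i$, the run takes $G_i$ infinitely often or $B_i$ finitely often.
\item Rabin, with pairs $\langle \mathit{Acc}_i,\mathit{Rej}_i\rangle$: for some $i$, the run takes $\mathit{Acc}_i$ infinitely often and $\mathit{Rej}_i$ finitely often.
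\item Parity: the least priority taken infinitely often is even. This is a special case of both other conditions.
\end{itemize}
Conditions are placed on transitions unless we say \emph{state-based}. A set of states is identified with the set of transitions entering it. Thus lower bounds for deterministic Rabin, Streett and parity transition automata (DRTA, DSTA, DPTA) also hold for the state-based versions (DRA, DSA, DPA).

An NSA is \emph{fully marked} if every transition lies in some $G_i\cup B_i$. B\"uchi and generalized B\"uchi automata are fully marked, since there $B_i=\delta$. Any NSA becomes fully marked on adding the pair $\langle\delta,\emptyset\rangle$.

\begin{Def}[Full Streett automata \cite{TWD20}]
The automaton $\cS_{n,k}$ has state set $[n]$, and all states are initial. A letter is a directed graph on $[n]$, without parallel edges, in which each edge carries a set of \emph{marks} from $\{G_1,B_1,\dots,G_k,B_k\}$. The transitions on a letter are its edges, and they belong to the sets named by their marks. The fully marked automaton $\cS^+_{n,k}$ is the restriction to letters in which every edge has a mark.
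\end{Def}

Fix an NSA $\cA$ with $n$ states and $k$ pairs. Let $\mu=\min(n,k)$ if $\cA$ is state-based, and $\mu=k$ otherwise. The following lemma treats both cases at once.

\begin{Lem}\label{lem:nf}
There are sets of transitions $P_i$ for $i\in[\mu]$ and $F_I$ for $I\subseteq[\mu]$, with $F_\emptyset=\emptyset$, $P_i\subseteq F_{\{i\}}$, and $F_I\subseteq F_J$ for $I\subseteq J$, such that the following holds. A run is accepting iff it has a \emph{witness}: a set $I$ such that the run takes $F_I$ finitely often and takes every $P_i$ with $i\notin I$ infinitely often.
\end{Lem}

\begin{proof}
If $\mu=k$, take $P_i=G_i$ and $F_I=\bigcup_{i\in I}(G_i\cup B_i)$. A run with a witness is accepting. For an accepting run, the indices $i$ with $G_i$ taken finitely often form a witness.

Otherwise $\cA$ is state-based and we may assume $Q=[\mu]$. Let $Z=\bigcup\{B_j:G_j=\emptyset\}$. Put $P_q=\{q\}\setminus Z$, and $F_I=I\cup\bigcup\{B_j:G_j\subseteq I\}$ for $I\ne\emptyset$. The states that an accepting run visits finitely often include $Z$ and form a witness. Conversely, a witness $I$ contains $Z$ and consists exactly of the states visited finitely often. If $G_j$ is visited finitely often, then $G_j\subseteq I$, so $B_j\subseteq F_I$ is visited finitely often too.
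\end{proof}

\section{Determinization via H-Safra Trees}\label{sec:old}

This section recalls what is stated in \cite{TWD20}. It is used only for comparison.

A node of an H-Safra tree has a nonempty set of states, partitioned among its children, and a set $h\subseteq[k]$, which is $[k]$ at the root. A child keeps the set $h$ of its parent or omits one index from it, and every inner node has a child that omits an index. Siblings are ordered by the omitted index and then by age. Names are determined by this data. A pruning rule discards indices whose sets $G_i$ are redundant. It has no effect on $\cS_{n,k}$, where the leaves are the nodes with $h=\emptyset$.

There are four claims. In each, the first bound is for $k=\omega(n)$ and the second for $k=O(n)$.
\begin{itemize}
\item[A.] A state-based NSA has an equivalent DRTA with $n^{5n}(n!)^n$ states and $O(n^{n^2})$ pairs, respectively $n^{5n}k^{nk}$ states and $O(k^{nk})$ pairs.
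\item[B.] It has an equivalent DPTA with $3(n(n+1)-1)!\,(n!)^{n+1}$ states and $2n(n+1)$ priorities, respectively $3(n(k+1)-1)!\,n!\,k^{nk}$ states and $2n(k+1)$ priorities.
\item[C.] A DRTA for $\cS_{n,k}$ needs as many states as there are H-Safra trees. This number is given as $n^{5n}(n!)^n$, respectively $n^{5n}k^{nk}$.
\item[D.] A DSTA or DPTA for $\cS_{n,k}$ needs $2^{\Omega(n^2\log n)}$ states, respectively $2^{\Omega(nk\log nk)}$ states.
\end{itemize}
Claim C is the tightness theorem. We return to all four claims in Section~\ref{sec:claims}.

\section{Round-Robin Trees and LIR Trees for Streett Determinization}\label{sec:trees}

\subsection{Round-Robin Trees}

\begin{Def}[Round-robin tree]
A \emph{round-robin tree} is a finite rooted tree in which each node $\tau$ has a nonempty \emph{label} $l(\tau)\subseteq Q$ and an \emph{index set} $I(\tau)\subseteq[\mu]$. The root has index set $\emptyset$, and the leaves are the nodes with index set $[\mu]$. Each inner node $\tau$ has
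\begin{itemize}
\item an \emph{active index} $j(\tau)\notin I(\tau)$;
\item a possibly empty list of \emph{done} children, with index set $I(\tau)$;
\item to the right of these, a nonempty list of \emph{waiting} children, with index set $I(\tau)\cup\{j(\tau)\}$.
\end{itemize}
The labels of the children partition $l(\tau)$. The tree is \emph{reduced} if no node has two leaves as children. Let $T(n,\mu)$ be the number of round-robin trees and $R(n,\mu)$ the number of reduced ones.
\end{Def}

Informally, $\tau$ holds runs that avoid $F_{I(\tau)}$, and it waits until all of them have taken $P_{j(\tau)}$.

The \emph{name} of a node is its route from the root, written with three moves: to the first waiting child, to the first done child, and to the next node of a list. The first move occurs at most $\mu$ times. Each other move leaves behind at least one state, so these moves occur at most $n-1$ times in total. Hence the depth is less than $n+\mu$, and there are fewer than $3^{n+\mu}$ possible names.

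A \emph{spine} is a maximal path that always continues to the first waiting child. A tree with $\ell\le n$ leaves splits into $\ell$ spines, each with at most $\mu+1$ nodes. Given the index set at the top of a spine with $s+1$ nodes, its active indices can be chosen in $s!$ ways.

\begin{Lem}\label{lem:count}
Write $T=T(n,\mu)$ and $R=R(n,\mu)$. Then
\begin{enumerate}
\item $n!\,(\mu!)^n\le R\le T\le 33^n\,n!\,(\mu!)^n$;
\item $T\le n^{5n}(\mu!)^n$, strictly if $n\ge2$;
\item $(1-n/\mu!)\,T\le R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $n$ spines of $\mu+1$ nodes, labelled by distinct singletons, and make the top of each a done child of the top of the previous one. Extending labels upwards gives $n!\,(\mu!)^n$ reduced trees.

For the upper bounds, contract each spine to a vertex. This gives one of at most $4^{\ell-1}$ ordered trees. For each spine other than the root's, record its length, its active indices, and whether its top is done or waiting. This also determines the node from which it hangs, and it leaves $\sum_{s\le\mu}s!+\sum_{s<\mu}s!\le3\mu!$ options. The labels and $\ell$ are determined by a nonzero map $Q\to\{0,\dots,n\}$ that gives the number of each state's leaf, or $0$. So
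\[
T\le 12^{n-1}\bigl((n+1)^n-1\bigr)(\mu!)^n .
\]
Item 1 follows from $(n+1)^n\le e^nn!$ and $12e<33$. Item 2 is checked directly for $n\le2$, and follows from $12(n+1)<n^5$ for $n\ge3$.

For item 3, take a tree that is not reduced and remove a leaf that has a predecessor in its list. Give its label to a new spine, appended to the done list of the root, with any of the $\mu!$ choices of active indices. The resulting tree and the predecessor determine the original tree and the choice. Thus $(T-R)\,\mu!\le nT$.
\end{proof}

\subsection{LIR Trees}

For parity acceptance we add a later introduction record (LIR), as in \cite{Pit07,Sch09,TWD20}.

\begin{Def}[LIR tree]
A \emph{LIR tree} is a round-robin tree with a linear order on its nodes, in which parents precede their children and each list is increasing.
\end{Def}

\begin{Lem}\label{lem:lir}
There are fewer than $3(n(\mu+1)-1)!\,n!\,(\mu!)^n$ LIR trees.
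\end{Lem}

\begin{proof}
Put $\varphi(\ell)=(\ell(\mu+1)-1)!$. A tree with $\ell$ leaves has $N\le\ell(\mu+1)$ nodes, and each node but the root has an earlier node as its parent. This gives at most $\sum_N(N-1)!\le2\varphi(\ell)$ shapes. The shape tells which children are waiting, because $\mu-|I(\tau)|$ is the distance from $\tau$ to the nearest leaf below it.

There are at most $(\mu!)^n$ choices of active indices. There are at most $\frac{n!}{(n-\ell)!}(\ell+1)^{n-\ell}$ labellings: choose one state for each leaf, then place or omit the others. Since $\varphi(i+1)/\varphi(i)\ge2i(2i+1)\ge3(i+1)$, we have $\varphi(\ell)(\ell+1)^{n-\ell}\le3^{\ell-n}\varphi(n)$. Summing over $\ell$ gives at most $2e^{1/3}\varphi(n)\,n!\,(\mu!)^n$, and $2e^{1/3}<3$.
\end{proof}

\section{Determinization via Round-Robin Trees and LIR Trees}\label{sec:det}

\subsection{Construction of Round-Robin Trees}

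The initial tree is obtained by applying Step 4 below to a single root labelled $Q_0$. The successor of a tree on a letter $\sigma$ is computed as follows. The nodes of the given tree are called \emph{old}.

\smallskip\noindent\textbf{Step 1: Create slots.}
Append a new child to the right end of both lists of every inner node. The new nodes and the old leaves are the \emph{slots}, ordered from left to right.

\smallskip\noindent\textbf{Step 2: Move.}
Each transition $e=(p,\sigma,q)$ with $p$ in the label of the root \emph{proposes} a slot. Consider the branch of old nodes containing $p$. If no node $\tau'$ on it has $e\in F_{I(\tau')}$, then $e$ proposes the leaf of this branch. Otherwise the topmost such $\tau'$ is a waiting child of some node $\tau$. Then $e$ proposes the new done child of $\tau$ if $e\in P_{j(\tau)}$, and the new waiting child of $\tau$ if not.

Discard the old labels. Put each state $q$ into the leftmost slot proposed by a transition entering $q$, and into the ancestors of that slot. Delete the nodes left empty. If the root is empty, there is no successor.

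\smallskip\noindent\textbf{Step 3: Flash.}
Going down from the root, every remaining old node without waiting children \emph{flashes}. Its descendants are deleted. If it is not a leaf, its active index advances cyclically to the next index outside its index set. In particular, every old leaf either flashes or is deleted.

\smallskip\noindent\textbf{Step 4: Create children.}
While some childless node has an index set other than $[\mu]$, give it a waiting child with the same label. A new inner node takes the least index outside its index set as its active index.

\begin{Exm}
Let $\mu=k=2$ and $Q_0=\{p,q\}$. The initial tree is a spine with active indices $1,2$. Read a letter with a loop marked $G_1$ at $p$ and a loop marked $B_2$ at $q$. Then $p$ moves to a new done child of the root, and $q$ moves to a new leaf that replaces the old one. If the next letter exchanges the two marks, the root loses its waiting child and flashes. The result is a spine with active indices $2,1$.
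\end{Exm}

The root is always labelled by the set of reachable states. Two further facts follow from Step 2 and the inclusions of Lemma~\ref{lem:nf}. Let $\tau$ be an old node and $e=(p,\sigma,q)$.
\begin{itemize}
\item[(a)] $e$ proposes a slot in the subtree of $\tau$ iff $p\in l(\tau)$ and $e\notin F_{I(\tau)}$.
\item[(b)] If it does, and $p$ lies in a waiting child of $\tau$, then the slot is in the subtree of a done child of $\tau$ iff $e\in P_{j(\tau)}$.
\end{itemize}

\begin{Lem}\label{lem:flash}
$\cA$ accepts a word iff, in the sequence of trees on that word, some node flashes infinitely often.
\end{Lem}

\begin{proof}
$\Leftarrow$: Let $\tau$ be such a node. It is never deleted. At each step after its creation, choose for every state placed in $\tau$ a transition that proposed its slot. By (a), this transition starts in $\tau$ and avoids $F_{I(\tau)}$. K\"onig's lemma gives an infinite path of chosen transitions. Its first state is reachable, so it extends to a run.

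If $\tau$ is a leaf, then $[\mu]$ is a witness for this run. Otherwise, the path lies in a waiting child of $\tau$ just after a flash, and in a done child just before the next flash. By (b) it takes $P_{j(\tau)}$ in between. The active index cycles through $[\mu]\setminus I(\tau)$, so $I(\tau)$ is a witness.

$\Rightarrow$: Let $\rho$ be a run with witness $J$. Say that a node $\tau$ \emph{follows} $\rho$ if $I(\tau)\subseteq J$ and, from some time on, $\tau$ contains the current state of $\rho$. The root follows $\rho$. Depth is bounded, so there is a deepest node $\tau$ that follows $\rho$. Suppose that it flashes only finitely often. Then $\tau$ is not a leaf, and from some time on $j=j(\tau)$ is constant and $\rho$ avoids $F_J$.

From then on, whenever $\rho$ is in a child of $\tau$ whose index set is contained in $J$, fact (a) shows that it stays in that child or moves to one further left. If $j\in J$, this applies to all children. If $j\notin J$, it applies to the done children, and by (b) the run reaches one of them, since it takes $P_j$ infinitely often. Lists grow only at their right ends, so $\rho$ can move left only finitely often. Hence a child of $\tau$ follows $\rho$, a contradiction.
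\end{proof}

Let $RT$ be the DRTA whose states are the reachable round-robin trees, with one pair for each name $x$. A transition is in $\mathit{Acc}_x$ if the old node named $x$ flashes, and in $\mathit{Rej}_x$ if that node is deleted or its name changes.

\begin{Thm}\label{thm:RT}
$L(RT)=L(\cA)$. The automaton $RT$ has at most $T(n,\mu)$ states and fewer than $3^{n+\mu}$ pairs. If $\cA$ is fully marked and $\mu=k$, it has at most $R(n,k)$ states.
\end{Thm}

\begin{proof}
The name of a node can change only by getting shorter, so a node that is never deleted eventually keeps its name. Therefore some pair is satisfied iff some node flashes infinitely often, and Lemma~\ref{lem:flash} applies.

If $\cA$ is fully marked and $\mu=k$, then $F_{[k]}=\delta$. No old leaf is ever proposed, so all leaves of a successor are new. A node gains at most one new leaf in a transition, so all reachable trees are reduced.
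\end{proof}

\subsection{Construction of LIR Trees}

Run the same four steps on LIR trees. Deleted nodes leave the order, and new nodes are appended to it in preorder. Let $i$ be the position of the first old node that flashes or is deleted. The transition has priority $2i$ if that node flashes, and $2i-1$ if it is deleted. Call this DPTA $PT$.

\begin{Thm}\label{thm:PT}
$L(PT)=L(\cA)$. The automaton $PT$ has fewer than $3(n(\mu+1)-1)!\,n!\,(\mu!)^n$ states and at most $2n(\mu+1)$ priorities.
\end{Thm}

\begin{proof}
A node that flashes infinitely often eventually keeps a fixed position $i$. From then on no node at a position $\le i$ is deleted, and priorities $\le2i$ occur infinitely often. So the least recurring priority is even.

Conversely, suppose that this priority is $2i$. Then eventually no node at a position $\le i$ is deleted, and the node at position $i$ flashes infinitely often. Now apply Lemmas~\ref{lem:flash} and~\ref{lem:lir}, noting that a tree has at most $n(\mu+1)$ nodes.
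\end{proof}

\section{Lower Bound Complexity}\label{sec:lb}

\subsection{Cycles and Closed Sets}

In a deterministic automaton, a \emph{cycle} at a state $s$ is a nonempty word $u$ that leads from $s$ to $s$. It is \emph{accepting} if $u^\omega$ is accepted from $s$, and \emph{rejecting} otherwise. Two facts are immediate from the acceptance conditions.
\begin{itemize}
\item[(i)] Whether a cycle is accepting depends only on the set of transitions it uses.
\item[(ii)] In a Rabin automaton, the concatenation of two rejecting cycles at $s$ is rejecting. In a Streett automaton, the concatenation of two accepting cycles at $s$ is accepting.
\end{itemize}
When letters act on a finite set by partial maps, call a subset \emph{closed} if it is nonempty and contains the successors of its elements. Every closed set contains a minimal one. A minimal closed set is strongly connected, since the elements reachable from any one of its members form a closed set. So from each member there is a round trip that uses all its transitions.

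\subsection{Lower Bound State Complexity for NSA to DR(T)A}

We first count the reduced trees for $\mu=k$. A \emph{cell} is a pair $(X,I)$ with $X\subseteq[n]$ and $I\subseteq[k]$. It is \emph{trivial} if $X=\emptyset$ or $I=[k]$, and then we put $f(X,I)=1$.

For a nontrivial cell, let $t(X,I)$ count the reduced subtrees whose top has label $X$ and index set $I$. Let $f(X,I)$ count the lists of reduced subtrees whose tops have index set $I$ and partition $X$. We split a tree by its active index $j$ and its set $W$ of waiting states, and a list by its first label $Y$:
\begin{align}
t(X,I)&=\sum_{j\notin I}\ \sum_{\emptyset\ne W\subseteq X}f(W,I\cup\{j\})\,f(X\setminus W,I),\label{eq:t}\\
f(X,I)&=\sum_{\emptyset\ne Y\subseteq X}t(Y,I)\,f(X\setminus Y,I).\label{eq:f}
\end{align}
Also $R(n,k)=\sum_{S\ne\emptyset}t(S,\emptyset)$. We shall match each of these sums with disjoint sets of states.

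Fix a DRTA $\cD$ for $\cS^+_{n,k}$. In this subsection every edge has at least one mark. For a nonempty $S\subseteq[n]$, let $C_S$ be the set of states that $\cD$ reaches on words after which the reachable set of $\cS^+_{n,k}$ is $S$. Every such word has an accepted continuation, so $\cD$ does not block on it.

From a state of $C_S$, the automaton $\cD$ accepts exactly the words that have an accepting path starting in $S$. The sets $C_S$ are nonempty, as a letter made of loops on $S$ shows. They are pairwise disjoint, because an infinite repetition of a single $G_1$-marked loop at $q$ is accepted from $C_S$ iff $q\in S$. Now fix $S$.

\begin{Def}[Frame]
A \emph{frame} consists of a set $E$ of marked edges on $S$ and a family of cells whose state sets are disjoint subsets of $S$. At most one cell, a nontrivial one, is \emph{distinguished}. An edge is \emph{inner} for a cell $(X,I)$ if both its ends lie in $X$ and it has no mark $G_i$ or $B_i$ with $i\in I$. The edges of $E$ that are inner for no cell are \emph{outer}. We require the following.
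\begin{itemize}
\item[(F1)] All inner edges belong to $E$.
\item[(F2)] Every state of $S$ outside the distinguished cell is entered by some outer edge.
\item[(F3)] Every accepting path made of edges of $E$ eventually uses only the inner edges of one cell.
\end{itemize}
A \emph{letter of the frame} consists of exactly one edge of $E$ into each state of $S$. The \emph{weight} of the frame is the product of $t(X,I)$ for the distinguished cell, if any, and $f(X,I)$ for all other cells.
\end{Def}

\begin{Lem}\label{lem:frame}
If $C\subseteq C_S$ is closed under the letters of a frame, then $|C|$ is at least the weight of the frame.
\end{Lem}

\begin{proof}
We use induction on $|E|$. If all cells are trivial, the weight is $1$. Otherwise we define a frame with fewer edges for each term of \eqref{eq:t} or \eqref{eq:f}, so that the new weights add up to the old one. It then suffices to find pairwise disjoint subsets of $C$, one closed under the letters of each new frame.

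\smallskip\noindent\emph{Case 1: there is a distinguished cell $(X,I)$.}
Let $j\notin I$ and $\emptyset\ne W\subseteq X$, and put $V=X\setminus W$. Replace $(X,I)$ by the undistinguished cells $(W,I\cup\{j\})$ and $(V,I)$. Among the edges entering $X$, keep only those inner edges of $(X,I)$ that go
\begin{itemize}
\item from $W$ to $W$, without the mark $G_j$;
\item from $W$ to $V$, with the mark $G_j$; or
\item from $V$ to $V$.
\end{itemize}
This removes, for instance, the $G_j$-loops on $W$. Condition (F1) is clear. For (F2), use edges from $W$ marked $B_j$ to enter $W$, and marked $G_j$ to enter $V$. For (F3), a path that stays in $X$ eventually stays in $V$ or in $W$. In $W$ it never takes $G_j$, so if it is accepting it takes $B_j$ finitely often.

Let $C_{j,W}\subseteq C$ be a minimal closed set for the new letters. We claim that for all $s\in C_{j,W}$ and $p\in W$ there is a rejecting cycle $u$ at $s$ with the following property. For each $q\in X$, the word $u$ has a path from $p$ to $q$ that takes no mark with index in $I$, takes every $G_i$ with $i\notin I\cup\{j\}$, and takes $G_j$ as well if $q\notin W$.

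To see this, choose a letter $a$ of the new frame that consists of outer edges and enters every state of $X$ from $p$. Its edges into $W$ carry $B_j$ and all $G_i$ with $i\notin I\cup\{j\}$. Its edges into $V$ carry all $G_i$ with $i\notin I$. By strong connectivity, $a$ extends to a cycle $u$ at $s$ over the new letters. This cycle is rejecting by (F3). Tracing $q\in X$ backwards through $u$, we stay in $X$ and arrive at $p$. If $q\in V$, this path crosses from $W$ to $V$ and so takes $G_j$. The claim follows.

Suppose now that $s\in C_{j,W}\cap C_{j',W'}$ with $(j,W)\ne(j',W')$. Choose $p\in W$ and $p'\in W'$. If $j=j'$, we may assume by symmetry that $p'\notin W$. Let $u$ and $u'$ be the rejecting cycles at $s$ given by the claim for $p$ and $p'$. Then $uu'$ has a path from $p$ through $p'$ back to $p$ that takes every $G_i$ with $i\notin I$ and no $B_i$ with $i\in I$. So $uu'$ is accepting, contrary to (ii).

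\smallskip\noindent\emph{Case 2: no cell is distinguished, and $(X,I)$ is nontrivial.}
For $\emptyset\ne Y\subseteq X$, replace $(X,I)$ by the distinguished cell $(Y,I)$ and the cell $(X\setminus Y,I)$. Delete the outer edges entering $Y$, which exist by (F2). Delete also the inner edges between $Y$ and $X\setminus Y$, in both directions. Conditions (F1)--(F3) are inherited.

In the rest of the proof, ``inner'' and ``outer'' refer to the old frame. For a word $u$ over its letters, let $Y\cdot u$ be the set of states reached from $Y$ along inner edges of $u$. A letter $a$ sends a pair $(s,Y)$ to the pair formed by the $a$-successor of $s$ and $Y\cdot a$, provided that $Y\cdot a\ne\emptyset$. Let $K$ be a minimal closed set of pairs with $s\in C$ and $\emptyset\neq Y\subseteq X$, and put
\[
C_Y=\{s:(s,Y)\in K\}.
\]
For $p\in X$ and $\emptyset\ne Z\subseteq X$, let $a(p,Z)$ be a letter that enters each state of $Z$ by an inner edge from $p$ marked with all $G_i$, $i\notin I$, and enters all other states by outer edges. If $p\in Y$, then $Y\cdot a(p,Z)=Z$. Hence every $C_Z$ is nonempty. Moreover, $C_Y$ is closed under the letters of the new frame for $Y$, since each of them satisfies $Y\cdot a=Y$.

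Suppose that $s\in C_Y\cap C_{Y'}$ and $p\in Y\setminus Y'$. Let $v$ be a round trip from $(s,Y')$ that uses all transitions of $K$. Since $Y'\cdot v=Y'$, K\"onig's lemma gives an infinite path of inner edges in $X$ on $v^\omega$. The word $v$ contains a letter of the form $a(\cdot,\cdot)$, so this path is accepting. Thus $v$ is an accepting cycle at $s$.

Let $a=a(p,\{p\})$, and choose $w$ so that $aw$ leads from $(s,Y)$ to $(s,Y')$ in $K$. In $\cD$, the cycles $awv$ and $v$ at $s$ use the same set of transitions. By (i), the word $(awv)^\omega$ has an accepting path, and by (F3) this path eventually uses only inner edges. The only inner edge of $a$ is the loop at $p$, so the path goes from $p$ to $p$ along inner edges of $wv$. But $\{p\}\cdot wv=Y'$ does not contain $p$. This contradiction shows that the sets $C_Y$ are pairwise disjoint.
\end{proof}

We can now prove the main theorem.

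\begin{Thm}\label{thm:main}
Every DR(T)A for $\cS^+_{n,k}$ or $\cS_{n,k}$ has at least $R(n,k)\ge n!\,(k!)^n$ states. Consequently, for transition-based NSA with $n$ states and $k$ pairs, the worst-case size of a smallest equivalent DRTA is
\begin{enumerate}
\item exactly $R(n,k)$ for fully marked automata;
\item between $R(n,k)$ and $T(n,k)$ for all automata, where $T\le33^nR$ and $(1-n/k!)\,T\le R$.
\end{enumerate}
\end{Thm}

\begin{proof}
A DRTA for $\cS_{n,k}$ restricts to one for $\cS^+_{n,k}$, so it is enough to bound $\cD$. All marked edges on $S$, with the single distinguished cell $(S,\emptyset)$, form a frame. Its letters keep the reachable set equal to $S$, so $C_S$ is closed. Lemma~\ref{lem:frame} gives $|C_S|\ge t(S,\emptyset)$. Summing over $S$ gives $R(n,k)$. The rest follows from Theorem~\ref{thm:RT} and Lemma~\ref{lem:count}.
\end{proof}

For $k=1$, the reduced trees correspond to Schewe's history trees, and item 1 is the B\"uchi bound of \cite{Sch09,CZ09}.

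\subsection{Lower Bound State Complexity for NSA to DP(T)A}\label{sec:lbP}

\begin{Thm}\label{thm:lbP}
For $n\ge2$, every DS(T)A or DP(T)A for $\cS_{n,k}$ has at least
\[
\frac{((n-1)k)!}{(k!)^{n-1}}\ \ge\ ((n-1)!)^k
\]
states.
\end{Thm}

\begin{proof}
Start from the graph with a loop marked $B_1$ at state $n$ and unmarked loops at the other states. For $q<n$ and $j\in[k]$, obtain the letters $g_{q,j}$ and $b_{q,j}$ by marking the loop at $q$ with $G_j$ and $B_j$, respectively. Obtain $b_{q,k+1}$ by replacing that loop with an unmarked edge from $n$ to $q$.

A run that stays at $n$ is rejecting. A word over these letters is therefore accepted iff, for some $q<n$, the letter $b_{q,k+1}$ occurs finitely often and every $b_{q,j}$ that occurs infinitely often has $g_{q,j}$ occurring infinitely often. This depends only on the set of recurring letters, so we may call such sets accepting or rejecting.

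For $r\in[k+1]^{n-1}$, let
\[
\Gamma_r=\{b_{q,j}:j\le r_q\}\cup\{g_{q,j}:j<r_q\}.
\]
This set is rejecting. If $r_q\ge2$, then $\Gamma_r\setminus\{b_{q,r_q}\}$ is accepting and contains $\Gamma_{r-e_q}$, where $e_q$ is the $q$-th unit vector.

Fix a DSTA for $\cS_{n,k}$ and keep only the states reachable over these letters. It never blocks on them, since every finite word has an accepted continuation. Let $m(r)$ be the least size of a set closed under $\Gamma_r$, and let $C$ be such a set. For each $q$ with $r_q\ge2$, choose a minimal $C_q\subseteq C$ closed under $\Gamma_r\setminus\{b_{q,r_q}\}$.

Every state of $C_q$ has a cycle that uses exactly these letters, and this cycle is accepting. If two of the sets $C_q$ met, (ii) would give an accepting cycle using exactly $\Gamma_r$. So they are disjoint, and
\[
m(r)\ge\sum_{q:\,r_q\ge2}m(r-e_q).
\]
Since $m(1,\dots,1)\ge1$, the value $m(k+1,\dots,k+1)$ is at least the number of words in which each of $n-1$ symbols occurs $k$ times. That is the stated multinomial coefficient. These words include all concatenations of $k$ permutations.
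\end{proof}

The same bound holds for a state-based input with $n+2k$ states. Add one state for each mark, put state $n$ into $B_1$, and replace each marked loop at $q<n$ by a two-letter detour through the state of its mark. The proof applies with these two-letter words in place of letters.

\subsection{The Claims for H-Safra Trees}\label{sec:claims}

\begin{Cor}\label{cor:claims}
Claims B and D hold. Claim A holds, apart from its bound on pairs when $k=1$. In Claim C,
\begin{enumerate}
\item the lower bound $n^{5n}(n!)^n$ holds for all $k\ge n+5$;
\item the lower bound $n^{5n}k^{nk}$ fails for all $n\ge2$ and $k\ge1$;
\item the number of H-Safra trees is not a lower bound for any $n,k\ge2$.
\end{enumerate}
\end{Cor}

\begin{proof}
For state-based inputs, $\mu\le n$ and $\mu\le k$. So the state bounds of Claim A follow from Theorem~\ref{thm:RT} and Lemma~\ref{lem:count}. For the pairs, $3^{n+\mu}\le9^n$, and $3^{n+k}\le9k^{nk}$ when $k\ge2$. Claim B follows from Theorem~\ref{thm:PT}. Claim D follows from Theorem~\ref{thm:lbP}, because $((n-1)!)^k=2^{\Omega(nk\log n)}$, and $\log nk=O(\log n)$ when $k=O(n)$.

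Item 1 follows from Theorem~\ref{thm:main}, since $k!\ge n^5n!$ for $k\ge n+5$. For item 2, Theorem~\ref{thm:RT} gives a DRTA for $\cS_{n,k}$ with at most $T(n,k)<n^{5n}k^{nk}$ states.

For item 3, put $h(\tau)=[k]\setminus I(\tau)$. This identifies the round-robin trees with those H-Safra trees in which no two siblings omit different indices. For $n,k\ge2$ there are other H-Safra trees, such as one whose root has two children omitting $1$ and $2$. So $T(n,k)$ is smaller than the number of H-Safra trees.
\end{proof}

The exception in Claim A is unavoidable. For $k=1$ it would give a constant number of pairs for all B\"uchi automata, but no fixed number of pairs lets deterministic Rabin automata recognize all $\omega$-regular languages \cite{Wag79}.

Item 1 does not make Claim A exact. It concerns a transition-based input, whereas a state-based input with $n\ge2$ needs at most $T(n,n)<n^{5n}(n!)^n$ states. For state-based inputs, the lower bound $2^{\Omega(n\log n+n\mu\log\mu)}$ of \cite{CZ11} shows that our DRTA is optimal up to a constant in the exponent.

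\section{Conclusion}

Round-robin trees determinize transition-based Streett automata with $2^{\Theta(n)}\,n!\,(k!)^n$ states, and this is the true order of the cost. For fully marked automata the construction is optimal to the state, and the proof follows the two recurrences that count the trees. This replaces the tightness theorem of \cite{TWD20}, whose printed form is false.

We have not determined the exact cost for automata with unmarked transitions, for state-based inputs, or for parity targets.

\end{document}
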